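# A short proof that the spectral localizer counts Weyl and Dirac points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schulz-Baldes and Stoiber proved that the spectral localizer of an ideal semimetal has one eigenvalue of size $O(\kappa^{2/3})$ for each Weyl or Dirac cone, and no other spectrum in a window of order $\kappa^{1/2}$. We give a short self-contained proof in all dimensions. It uses one fixed cutoff, one integration by parts, and one min–max argument run in both directions. The same proof locates every fixed low-lying eigenvalue of the modulus of the localizer up to an error $O(\kappa)$. In particular, it improves $\kappa^{2/3}$ to $\kappa$, which is optimal.

## 1. The theorem

### Ideal semimetals

A *Clifford family* is a family of pairwise anticommuting self-adjoint unitary matrices. Let $d\ge1$ and $d'=2^{\lfloor d/2\rfloor}$. A *cone* is a matrix function
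$$
x\in\mathbb R^d\ \longmapsto\ \sum_{j=1}^d\langle x,Be_j\rangle\,\Gamma_j=\Gamma\cdot B^Tx ,
$$
where $B$ is a real invertible $d\times d$ matrix and $\Gamma_1,\dots,\Gamma_d$ is a Clifford family on $\mathbb C^{d'}$. It is called a Weyl cone for odd $d$ and a Dirac cone for even $d$. Its *slopes* $b_1,\dots,b_d>0$ are the singular values of $B$.

The Fourier transform turns a periodic tight-binding Hamiltonian on $\ell^2(\mathbb Z^d,\mathbb C^N)$ into a smooth family of Hermitian matrices $H(k)$ on $\mathbb T^d=\mathbb R^d/2\pi\mathbb Z^d$. Following [1, Definition 2.1], we call $H$ an *ideal semimetal* if two conditions hold.

1. $H(k)$ is invertible outside a finite set $Z$ of *nodes*.
2. For each $z\in Z$ there is a smooth family of unitaries $W_z(x)$, defined for small $x$, such that
$$
W_z(x)\,H(z+x)\,W_z(x)^*=G_z(x)\oplus\big(h_z(x)+O(|x|^2)\big). \tag{1}
$$
Here $G_z(x)$ is invertible (this block may be absent), and $h_z$ is a direct sum of $q_z$ cones.

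The cones at one node may have different matrices $B$. Let $q=\sum_z q_z$ be the total number of cones. The smoothness of $W_z$ is also used in [1]; §4.2 shows that continuity suffices.

### The localizer

Let $\gamma_1,\dots,\gamma_d$ be a Clifford family on $\mathbb C^{d'}$. Put $\widehat D=\sum_j\gamma_jX_j$, where the $X_j$ are the position operators. The localizer in [1] is

- $\kappa\widehat D\otimes\sigma_1-H\otimes\sigma_3$ for odd $d$, where the $\sigma_j$ are the Pauli matrices;
- $\kappa\widehat D-\gamma_0H$ for even $d$, where $\gamma_0$ is the chirality operator.

After Fourier transform both have the form
$$
L=\kappa D+\beta H,\qquad D=-i\sum_{j=1}^d\alpha_j\partial_j,\qquad\text{on }L^2(\mathbb T^d,S\otimes\mathbb C^N), \tag{2}
$$
where $\alpha_1,\dots,\alpha_d,\beta$ is a Clifford family on a space $S$ of dimension $2^{\lceil d/2\rceil}$. For odd $d$, take $\alpha_j=\gamma_j\otimes\sigma_1$ and $\beta=-1\otimes\sigma_3$. For even $d$, take $\alpha_j=\gamma_j$ and $\beta=-\gamma_0$.

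The matrices $H$, $W_z$ and $h_z$ act on the second tensor factor, so they commute with the $\alpha_j$ and with $\beta$. The operator $L$ is elliptic and self-adjoint, so it has discrete spectrum and smooth eigenfunctions. Eigenvalues are always counted with multiplicity.

**Theorem A** (Schulz-Baldes and Stoiber [1, Theorem 2.2]). *Let $H$ be an ideal semimetal. There are $c_1,c_2>0$ such that, for all small $\kappa>0$, the operator $L$ has exactly $q$ eigenvalues in $[-c_1\kappa^{2/3},c_1\kappa^{2/3}]$ and no further spectrum in $[-c_2\kappa^{1/2},c_2\kappa^{1/2}]$.*

If $q=0$, this follows at once from inequality (4) below. We therefore assume $q\ge1$, and prove a stronger statement.

Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $|L|$. Let $\mu_1\le\mu_2\le\cdots$ be the list of the numbers
$$
\Big(2\sum_{j=1}^d b_j\,(m_j+\varepsilon_j)\Big)^{1/2}, \tag{3}
$$
with one entry for each choice of a cone (with slopes $b_j$), of $m\in\mathbb N_0^d$ and of $\varepsilon\in\{0,1\}^d$.

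**Theorem B.** *Let $H$ be an ideal semimetal. For every fixed $n$,*
$$
\lambda_n=\mu_n\sqrt\kappa+O(\kappa)\qquad\text{as }\kappa\to0 .
$$

Let $b$ be the smallest slope of any cone. Then $\mu_1=\dots=\mu_q=0$ and $\mu_{q+1}=\sqrt{2b}$, so Theorem B gives
$$
\lambda_q=O(\kappa),\qquad \lambda_{q+1}=\sqrt{2b\kappa}+O(\kappa).
$$
Hence Theorem A holds with any $c_1>0$ and any $0<c_2<\sqrt{2b}$.

## 2. Earlier work and what is new

The point count was announced in [2] and proved in [1]. I know of no other proof of Theorem A. The proof in [1] applies to $L^2$ the IMS localization method of Simon [3], in Shubin's matrix version [4].

There are related localization theorems for perturbed Dirac operators. Prokhorenkov and Richardson [5] deduce one from Shubin's theorem, assuming that the whole potential vanishes at each node. The Bismut–Lebeau method, presented in [6], splits the operator into blocks along a space of quasimodes and estimates each block. Maridakis [7] proves spectral separation near singular submanifolds under transversality and degeneration hypotheses.

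The idea of the present proof is to measure every error by the potential itself. A fixed map $J$ identifies $L$ with its linear model, up to errors controlled by $\kappa$ and $H^2$. On low-energy states, $H^2$ is itself $O(\kappa)$. Both facts are symmetric between $L$ and the model, so the existence of the small eigenvalues and the absence of further ones have the same proof.

| Step | Proof in [1] (§§4.3, 4.4, 5) | This proof |
|---|---|---|
| Model operator | Explicit eigenvectors for $d=3$, induction on odd $d$, separate calculation for even $d$ | One dimension count |
| Localization | IMS formula, with a partition of unity at a $\kappa$-dependent scale | One cutoff, independent of $\kappa$ |
| Gapped bands | Extension of $W_z$ and $G_z$, and an auxiliary localizer | One pointwise matrix inequality |
| Taylor remainder | Weighted operator Cauchy–Schwarz inequality and a choice of two exponents | Lemma 2 |
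| Counting | Finite-rank lower bound, and a separate quasimode estimate | One min–max argument, used twice |

What is new is this proof, the error $O(\kappa)$ in Theorem B, and its optimality (§4.1).

The ingredients are classical. The model is the supersymmetric oscillator used by Witten [8]. Inequality (4) is the usual concentration estimate; see [9, §2], where it is also iterated with cutoff functions. Comparing eigenvalues by transplanting eigenfunctions is standard in spectral geometry; see [10, Lemma 2.1].

No result of these papers is used below. We need only the Hermite basis of the scalar harmonic oscillator and the min–max principle, in the following form. If $A$ is self-adjoint with discrete spectrum, then the $n$-th eigenvalue of $|A|$ is
$$
\min_{\substack{E\subset\operatorname{dom}A\\ \dim E=n}}\ \max_{0\ne f\in E}\frac{\|Af\|}{\|f\|}.
$$

## 3. Proof of Theorem B

The letters $C,c$ denote positive constants independent of $\kappa$. A *test function* is a smooth function on $\mathbb T^d$ or a Schwartz function on $\mathbb R^d$. All calculations are made on test functions.

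Put $h=\bigoplus_{z}h_z$ and define the model operator
$$
M=\kappa D+\beta h\qquad\text{on }\bigoplus_{z\in Z}L^2(\mathbb R^d,S\otimes\mathbb C^{q_zd'}).
$$

### Step 1. The spectrum of the model

**Lemma 1.** *The operator $M$ has an orthonormal basis of Schwartz eigenfunctions, so it is essentially self-adjoint. The eigenvalues of $|M|$ are the numbers $\mu_n\sqrt\kappa$.*

*Proof.* It suffices to treat one cone. Choose orthonormal bases $(u_j)$ and $(v_j)$ of $\mathbb R^d$ with $B^Tu_j=b_jv_j$. In the coordinates $y_j=u_j\cdot x$,
$$
M=\sum_j\big(-i\kappa\,a_j\partial_{y_j}+b_jy_j\,a_j'\big),\qquad a_j=\alpha\cdot u_j,\quad a_j'=\beta\,(\Gamma\cdot v_j).
$$
The $2d$ matrices $a_j,a_j'$ form a Clifford family on $S\otimes\mathbb C^{d'}$, a space of dimension $2^d$. Hence
$$
M^2=\sum_j\big(-\kappa^2\partial_{y_j}^2+b_j^2y_j^2+\kappa b_j\tau_j\big),\qquad \tau_j=-ia_ja_j' .
$$

The $\tau_j$ are commuting self-adjoint unitaries. Conjugation by $a_j$ changes the sign of $\tau_j$ and fixes the other $\tau_l$. So the joint eigenspaces of all $2^d$ sign patterns have the same dimension, which must be one.

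The $j$-th scalar oscillator has eigenvalues $\kappa b_j(2m_j+1)$. Write the eigenvalue of $\tau_j$ as $2\varepsilon_j-1$. Products of Hermite functions with the joint eigenvectors then form an eigenbasis of $M^2$, with eigenvalues $2\kappa\sum_jb_j(m_j+\varepsilon_j)$. Each eigenspace of $M^2$ is finite-dimensional and invariant under the symmetric operator $M$, so we can diagonalize $M$ on it. $\square$

### Step 2. The potential is small on low-energy states

**Lemma 2.** *Let $(A,V)$ be $(L,H)$ or $(M,h)$, and fix $t>0$. Let $f$ be a linear combination of eigenfunctions of $A$ with eigenvalues in $[-t\sqrt\kappa,t\sqrt\kappa]$. Then, with $C$ depending on $t$,*
$$
\|Vf\|\le C\sqrt\kappa\,\|f\|,\qquad \|V^2f\|\le C\kappa\,\|f\| .
$$

*Proof.* In both cases $[D,V]=-i\sum_j\alpha_j(\partial_jV)$ is bounded, with norm $K$, say. Since $\beta$ anticommutes with $D$ and commutes with $V$,
$$
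A^2=\kappa^2D^2+V^2-\kappa\beta[D,V],\qquad [A,V]=\kappa[D,V].
$$
Thus every test function $g$ satisfies
$$
\kappa^2\|Dg\|^2+\|Vg\|^2\le\|Ag\|^2+K\kappa\|g\|^2. \tag{4}
$$

Taking $g=f$ gives the first bound. That bound also applies to $Af$, which is a combination of the same eigenfunctions. Therefore $\|VAf\|\le C\sqrt\kappa\,\|Af\|\le C\kappa\|f\|$. Now take $g=Vf$ in (4):
$$
\|V^2f\|\le\|AVf\|+\sqrt{K\kappa}\,\|Vf\|
\le\|VAf\|+K\kappa\|f\|+\sqrt{K\kappa}\,\|Vf\|\le C\kappa\|f\|.\qquad\square
$$

### Step 3. The identification map

Define isometries $U_z(x)v=W_z(x)^*(0\oplus v)$. Fix $\delta>0$ so small that the closed $\delta$-balls about the nodes are embedded and disjoint, and (1) holds on them. After decreasing $\delta$, equation (1) gives, for $|x|\le\delta$ and all vectors $v,w$,
$$
H(z+x)U_z(x)-U_z(x)h_z(x)=O(|x|^2), \tag{5}
$$
$$
|h_z(x)v|\ge b\,|x|\,|v|,\qquad |H(z+x)w|\ge c\,|x|\,|w|. \tag{6}
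$$
The first inequality in (6) holds for all $x\in\mathbb R^d$, because the square of a cone is $|B^Tx|^2$.

Fix a smooth cutoff $0\le\chi\le1$, supported in $|x|<\delta$ and equal to $1$ near $0$. For $f=(f_z)_{z\in Z}$, set
$$
(Jf)(z+x)=\chi(x)\,U_z(x)f_z(x)\qquad(|x|<\delta),
$$
and set $Jf=0$ outside the balls. The adjoint is
$$
(J^*\psi)_z(x)=\chi(x)\,U_z(x)^*\psi(z+x),
$$
extended by zero. Both $J$ and $J^*$ are contractions and send test functions to test functions.

**Lemma 3.** *For all test functions $f$ and $\psi$,*
$$
\begin{aligned}
\|Jf\|^2&\ge\|f\|^2-C\|hf\|^2, &\qquad \|LJf\|&\le\|Mf\|+C\kappa\|f\|+C\|h^2f\|,\\
\|J^*\psi\|^2&\ge\|\psi\|^2-C\|H\psi\|^2, & \|MJ^*\psi\|&\le\|L\psi\|+C\kappa\|\psi\|+C\|H^2\psi\|.
\end{aligned}
$$

*Proof.* The left column follows from the pointwise matrix inequalities
$$
1-J^*J\le Ch^2,\qquad 1-JJ^*\le CH^2 .
$$
The first holds by (6), since $1-J^*J=1-\chi^2$ vanishes near $0$. For the second, consider first a point where $\chi=1$. There $1-JJ^*$ is the projection onto the block $G_z$ in (1), and $G_z$ is uniformly invertible. The remaining points of the torus stay a positive distance from $Z$, so $H^2\ge c$ there.

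For the right column, let $R=LJ-JM$. The terms containing derivatives of $f$ cancel, so $(Rf)(z+x)=R_z(x)f_z(x)$ with
$$
R_z=-i\kappa\sum_j\alpha_j\,\partial_j(\chi U_z)+\chi\beta\,\big(H(z+\cdot)\,U_z-U_zh_z\big).
$$
This matrix function is supported in $|x|<\delta$. By (5), both $R_z(x)$ and its adjoint have norm at most $C(\kappa+|x|^2)$. Applying each inequality in (6) twice gives
$$
|x|^2|v|\le C|h_z(x)^2v|,\qquad |x|^2|w|\le C|H(z+x)^2w| .
$$
Hence
$$
\|Rf\|\le C\kappa\|f\|+C\|h^2f\|,\qquad \|R^*\psi\|\le C\kappa\|\psi\|+C\|H^2\psi\| .
$$
The claims follow from $LJ=JM+R$ and its adjoint identity $MJ^*=J^*L-R^*$. $\square$

### Step 4. Min–max in both directions

Fix $n$, and use Lemma 2 with $t=\mu_n+1$. Let $E$ be spanned by $n$ orthonormal eigenfunctions of $M$ whose eigenvalues have the smallest moduli. For $f\in E$, Lemmas 1 and 2 and the first row of Lemma 3 give
$$
\|Jf\|^2\ge(1-C\kappa)\|f\|^2,\qquad \|LJf\|\le(\mu_n\sqrt\kappa+C\kappa)\|f\| .
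$$
For small $\kappa$ the space $JE$ therefore has dimension $n$, and min–max yields
$$
\lambda_n\le\frac{\mu_n\sqrt\kappa+C\kappa}{\sqrt{1-C\kappa}}=\mu_n\sqrt\kappa+O(\kappa).
$$

In particular $\lambda_n\le t\sqrt\kappa$ for small $\kappa$. So Lemma 2 also applies to the span of $n$ orthonormal eigenfunctions of $L$ whose eigenvalues have moduli $\lambda_1,\dots,\lambda_n$. The same argument, with $J^*$ and the second row of Lemma 3, yields
$$
\mu_n\sqrt\kappa\le\frac{\lambda_n+C\kappa}{\sqrt{1-C\kappa}}=\lambda_n+O(\kappa).
$$
This proves Theorem B, and with it Theorem A. $\blacksquare$

## 4. Two complements

Neither of these is needed for the proof above.

### 4.1. The order $\kappa$ is optimal

**Proposition.** *In every dimension there is a finite-range ideal semimetal with $q\ge1$ and $\lambda_1\ge c\kappa$ for all small $\kappa$.*

*Proof.* Take a Clifford family $\Gamma_0,\dots,\Gamma_d$ on $\mathbb C^N$, where $N=2^{\lceil d/2\rceil}$. Put $s=\sin k_1$ and
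$$
H(k)=\sum_{j=1}^d\sin k_j\,\Gamma_j+s^2\,\Gamma_0 .
$$
This is an ideal semimetal with $Z=\{0,\pi\}^d$. Each node carries one cone if $d$ is even, and two if $d$ is odd.

The self-adjoint unitary $T=\beta\Gamma_0$ anticommutes with $D$ and with $\beta\Gamma_j$ for $j\ge1$. Hence $LT+TL=2s^2$. Let $\psi$ be a normalized eigenfunction of $L$ with eigenvalue $\pm\lambda_1$. Taking expectations gives
$$
\|s\psi\|^2\le\lambda_1 .
$$

By Theorem B, $\lambda_1=O(\kappa)$, so (4) gives $\|\partial_1\psi\|\le\|D\psi\|\le C\kappa^{-1/2}$. Since $1-2s^2=\partial_1(s\cos k_1)$, integration by parts gives
$$
1-2\lambda_1\le\int_{\mathbb T^d}(1-2s^2)|\psi|^2\le2\,\|s\psi\|\,\|\partial_1\psi\|\le C\sqrt{\lambda_1/\kappa}.
$$
The left side tends to $1$, so $\lambda_1\ge c\kappa$. $\square$

Thus the exponentially small splitting discussed in [2] requires additional hypotheses. The example does not contradict the expectation in [1, §2.5], which concerns simple Weyl points in odd dimension.

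### 4.2. Regularity of the basis change

The definition in [1] does not specify the regularity of $W_z$, although the proof there takes it to be smooth. If (1) holds with $W_z$ merely continuous at $x=0$, then it also holds with a smooth basis change and the same $h_z$.

To see this, let $U_0=U_z(0)$, an isometry onto $\ker H(z)$. Multiply (5) on the left by $U_0^*$ and use $U_0^*H(z)=0$. Comparing first-order terms gives
$$
U_0^*\,\big(x\cdot\nabla H(z)\big)\,U_0=h_z(x).
$$

The spectral projection $P(x)$ of $H(z+x)$ onto its eigenvalues near zero is smooth for small $x$. Choose a smooth unitary $Y(x)$ with $Y(0)=1$ and $Y(x)^*P(x)Y(x)=P(0)$. One choice is the unitary polar factor of $P(x)P(0)+(1-P(x))(1-P(0))$.

Then $W_z(0)Y(x)^*$ is smooth and block-diagonalizes $H(z+x)$, with invertible first block. The second block is $U_0^*Y(x)^*H(z+x)Y(x)U_0$. Since $H(z)U_0=0$, Taylor's formula and the identity above show that this block equals $h_z(x)+O(|x|^2)$.
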